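\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{St}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{A criterion for trace inequalities for Sobolev martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the $L_1$ trace inequality for Sobolev martingales. It covers all martingale spaces, all martingale transforms, and all orders of integration in $(0,1)$. In particular, it dispenses with both structural hypotheses of Stolyarov's endpoint theorem. We also prove his conjecture on the corresponding inequality for gradients on $\R^d$.
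\end{abstract}

\section{Introduction}
Functions with summable gradient have traces on sets of codimension one. The quantitative form of this fact is the inequality of Maz'ya and Meyers--Ziemer (see \cite{Maz,MZ}):
\begin{equation}\label{MMZ}
\|f\|_{L_1(\nu)}\lesssim \sup_{x,r}\frac{\nu(B_r(x))}{r^{d-1}}\ \|\nabla f\|_{L_1(\R^d)},\qquad f\in C_0^\infty(\R^d).
\end{equation}
Versions for other differential constraints are known away from the endpoint, see \cite{GRvS,RSS}. The endpoint itself depends on cancellation. For example, \eqref{MMZ} fails if $f$ on the left is replaced by the first order Riesz potential of $\nabla f$.

Ayoush, Stolyarov, and Wojciechowski \cite{ASW}, building on Janson's work \cite{Jan}, proposed a martingale model for such questions. A space of matrices $W$ plays the role of the differential constraint, and a linear map $\varphi$ on $W$ plays the role of the kernel. They proved the trace inequality when the order of integration $\alpha$ exceeds a number $\alpha_W$. Stolyarov \cite[Theorem 5.1]{St} reached $\alpha=\alpha_W$ under three assumptions: $W$ is geometric, $W$ is non-local, and $\varphi$ is canceling. He showed that the third is necessary for geometric spaces and questioned the need for the second. To our knowledge, this is the strongest earlier result. The recent papers \cite{KL,Ph} concern the Banach space structure of the model.

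We describe all triples $(W,\varphi,\alpha)$ for which the trace inequality holds. Neither of the two assumptions on $W$ turns out to be necessary. However, cancellation alone does not suffice, even for geometric spaces. There are exactly two further obstructions, and both are finite dimensional. We then prove Conjecture~1 of \cite{St}, which is the Euclidean counterpart of the endpoint theorem for gradients.

Section~\ref{S2} recalls the model, and Section~\ref{S3} states the main result, Theorem~\ref{Main}. Sufficiency is proved in Section~\ref{S4} by means of a supersolution. The Bellman function approach, the terms $|x|t^\eta$, and the separate treatment of flat and convex configurations come from \cite{ASW,St}. The new ingredients are a norm adapted to $\varphi$ and a quadratic estimate that replaces non-locality. Section~\ref{S5} derives necessity from properties of the exact Bellman function, and Section~\ref{S6} contains examples. The Euclidean result, Theorem~\ref{Euclid}, is proved in Section~\ref{S7}, which is independent of the others.

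\section{Sobolev martingales and the trace problem}\label{S2}
Fix $m\ge2$ and equip $\T=[1..m]^{\mathbb N}$ with the uniform product measure $\mathbb P$. A word $\omega$ of length $|\omega|=n$ is identified with the set of sequences that start with it. These sets are the atoms of the $n$-th algebra of our filtration, and the kids of $\omega$ are the words $\omega j$. Let $V=\{v\in\R^m\mid\sum v_j=0\}$ and let $W\subset V\otimes\R^\ell$ be a linear subspace. We denote by $\W$ the space of $\R^\ell$-valued martingales $F$ such that
\[
dF_{n+1}|_\omega:=\big(F_{n+1}(\omega j)-F_n(\omega)\big)_{j=1}^m\in W,\qquad |\omega|=n,\ n\ge0 .
\]
As in \cite{St}, all martingales are simple, that is, eventually constant in $n$. We write $\|F\|_{L_1}=\sup_n\E|F_n|$.

Let $\varphi=(\varphi_1,\dots,\varphi_m)\colon W\to V$ be linear, let $\alpha\in(0,1)$, and put $h=m^{1-\alpha}$. Define
\[
\I_\alpha[F]=\sum_{n\ge0}m^{-\alpha n}\sum_{|\omega|=n}\sum_{j=1}^m\varphi_j(dF_{n+1}|_\omega)\chi_{\omega j}.
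\]
For a non-negative measure $\nu$ on $\T$, set $t(\omega)=h^{|\omega|}\nu(\omega)$ and $[\nu]=\sup_\omega t(\omega)$. The trace inequality, in the bilinear form used in \cite{St}, is
\begin{equation}\label{Trace}
\|\I_\alpha[F]\|_{L_1(\nu)}\lesssim[\nu]\,\|F\|_{L_1},\qquad F\in\W,
\end{equation}
with a constant independent of $F$ and $\nu$.

It is convenient to work with the masses $\mu(\omega)=m^{-|\omega|}F_{|\omega|}(\omega)$. Let $L\subset(\R^\ell)^m$ be the direct sum of $W$ and the space of constant strings. We extend $\varphi$ to $L$ so that it vanishes on constant strings. For $X=(x_1,\dots,x_m)\in L$ we always write $x=\sum x_j$. A martingale belongs to $\W$ exactly when $X(\omega):=(\mu(\omega j))_j\in L$ for all $\omega$, and
\[
\Lambda(F,\nu):=\sum_\omega\sum_{j}\varphi_j(X(\omega))\,t(\omega j)=m^{-\alpha}\int\I_\alpha[F]\,d\nu,\qquad \sum_jt(\omega j)=ht(\omega).
\]
Restricting $\nu$ to the sets where $\I_\alpha[F]$ has constant sign, we see that \eqref{Trace} is equivalent to
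\begin{equation}\label{Bil}
|\Lambda(F,\nu)|\le C[\nu]\,\|F\|_{L_1},\qquad F\in\W.
\end{equation}

\section{Conditions on $W$ and $\varphi$}\label{S3}
For a probability vector $p\in\R^m$, let $\Ent p=-\sum p_j\log p_j$. For $H\subset[1..m]$, let $u_H=\chi_H/|H|$ and
\[
A_H=\{a\in\R^\ell\mid u_H\otimes a\in L\},\qquad L_H=\{X\in L\mid x_j=0\text{ for }j\notin H\}.
\]
We call $H$ \emph{extremal} if $|H|=h$ and $A_H\neq\{0\}$. There are no such sets unless $h$ is an integer.

\begin{Def}
A vector $a\in\R^\ell\setminus\{0\}$ is singular if one of the following holds.
\begin{itemize}
\item[\rm(S1)] There is a probability vector $p$ such that $p\otimes a\in L$, $\Ent p\le\log h$, and $p$ is not of the form $u_H$ with $|H|=h$.
\item[\rm(S2)] There are an extremal set $H$ with $a\in A_H$, a vector $y\in\R^\ell$, and a non-zero $v\in V$ supported in $H$ such that $u_H\otimes y+v\otimes a\in L$.
\end{itemize}
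The space $W$ is regular (of order $\alpha$) if it has no singular vectors.
\end{Def}

For a subspace $E\subset\R^\ell$, let $\pi_E$ be the orthogonal projection onto $E^\perp$, applied to strings entrywise, and let $W_E=\pi_EW\subset V\otimes E^\perp$.

\begin{Le}\label{Kernel}
There is a smallest subspace $E$ such that $W_E$ is regular.
\end{Le}
\begin{proof}
Start with $E_0=\{0\}$. If $W_{E_k}$ has a singular vector $a_k\in E_k^\perp$, put $E_{k+1}=E_k+\R a_k$. After at most $\ell$ steps we reach a space $E$ with $W_E$ regular. Suppose $W_{E'}$ is regular and $E_k\subset E'$. If $\pi_{E'}a_k$ were non-zero, it would be singular for $W_{E'}$, since the relations in (S1) and (S2) survive projection. Hence $E_{k+1}\subset E'$, and $E\subset E'$ by induction.
\end{proof}
We call this $E$ the \emph{singular subspace}. If $\varphi$ vanishes on $W\cap(V\otimes E)$, then $\varphi=\varphi_E\circ\pi_E$ for a unique linear map $\varphi_E\colon W_E\to V$.

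An ordered orthonormal basis of $\R^\ell$ defines a lexicographic order: $\lambda\succeq0$ if $\lambda=0$ or the first non-zero coordinate of $\lambda$ is positive. Put $D_H(X)=\sum_{j\in H}\varphi_j(X)$.

\begin{Def}
The operator $\varphi$ is canceling if $\varphi_j(u_H\otimes a)=0$ whenever $H$ is extremal, $a\in A_H$, and $j\in H$. It is balanced if for every extremal $H$ and every lexicographic order there are vectors $\lambda_j\succeq0$, $j\in H$, such that
\begin{equation}\label{Rep}
D_H(X)=\sum_{j\in H}\sca{\lambda_j}{x_j},\qquad X\in L_H.
\end{equation}
\end{Def}
The first notion is taken from \cite{St}. We can now state the main result.

\begin{Th}\label{Main}
Let $W$, $\varphi$, and $\alpha\in(0,1)$ be arbitrary, and let $E$ be the singular subspace. The inequality \eqref{Trace} holds if and only if $\varphi$ vanishes on $W\cap(V\otimes E)$ and the operator $\varphi_E$ on $W_E$ is canceling and balanced.
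\end{Th}

\begin{Rem}\label{Compare}\rm
The critical order of \cite{ASW,St} is $\alpha_W=1-\min\Ent p/\log m$. The minimum is over \emph{admissible} probability vectors, those with $p\otimes a\in L$ for some $a\ne0$. If $\alpha>\alpha_W$, there are neither singular vectors nor extremal sets, and we recover the subcritical theorem of \cite{ASW}.

Let $\alpha=\alpha_W$. A space is geometric exactly when $\max_jp_j\le1/h$ for all admissible $p$. This excludes (S1). Non-locality says that $L_H$ is the line spanned by $u_H\otimes a$ for each extremal $H$ and non-zero $a\in A_H$. This excludes (S2) and makes every canceling operator balanced, with $\lambda_j=0$. Thus Theorem~\ref{Main} contains Theorem 5.1 of \cite{St}.
\end{Rem}

The next lemma gives the analytic meaning of the balance condition. It also shows that balanced operators form a linear space, so the criterion is a system of linear equations on $\varphi$. For a function $N$ on $\R^\ell$, write $\delta_N(X)=\sum_jN(x_j)-N(x)$.

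\begin{Le}\label{Norm}
For a fixed $H$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] for every lexicographic order, \eqref{Rep} holds with some $\lambda_j\succeq0$;
\item[\rm(b)] $|D_H|\le\delta_N$ on $L_H$ for some seminorm $N$;
\item[\rm(c)] $D_H\le\delta_U$ on $L_H$ for some sublinear function $U\colon\R^\ell\to\R$.
\end{itemize}
\end{Le}
The proof uses compactness of the space of orders (cf.\ \cite{Sik}). The seminorm it produces is the support function of a zonotope, a construction familiar from balancing games \cite{Bar}.
\begin{proof}
Assume (a). Let $\mathcal O$ be the set of convex cones $P$ with $P\cup(-P)=\R^\ell$ and $P\cap(-P)=\{0\}$. Such a cone lies in a closed half-space and therefore contains its interior. Induction on the dimension shows that $\mathcal O$ consists precisely of the cones $\{\lambda\succeq0\}$ of lexicographic orders. Each requirement defining $\mathcal O$ involves at most three points, so $\mathcal O$ is closed in the compact product space $\{0,1\}^{\R^\ell}$. The cones containing a given tuple $(\lambda_j)_{j\in H}$ form an open set. Hence finitely many tuples $(\lambda^k_j)_{j\in H}$ satisfying \eqref{Rep} serve all orders. Put $N(z)=\sum_{k,j}|\sca{\lambda_j^k}{z}|$.

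Given $X\in L_H$, take an order whose first basis vector is $-x/|x|$ (any order if $x=0$), and a tuple $(\lambda_j)$ from our list that serves it. Then $\sca{\lambda_j}{x}\le0$, and so
\[
\sum_i|\sca{\lambda_j}{x_i}|-|\sca{\lambda_j}{x}|=\sum_i\big(|\sca{\lambda_j}{x_i}|+\sca{\lambda_j}{x_i}\big)\ge\sca{\lambda_j}{x_j}.
\]
Summing over $j$ gives $\delta_N(X)\ge D_H(X)$. The same holds for $-X$, which proves (b).

Clearly (b) implies (c). Assume (c) and fix an order. The set $Q=\{\xi\mid\sca{\xi}{\cdot}\le U\}$ is non-empty and compact, so it has a lexicographically smallest point $\xi$. On $L_H$ we have $D_H(X)+\sca{\xi}{x}\le\sum_{j\in H}U(x_j)$. By the Hahn--Banach theorem, the left hand side extends to a functional $\sum_{j\in H}\sca{\xi_j}{x_j}$ on $(\R^\ell)^H$ with the same majorant. Then $\xi_j\in Q$, and the vectors $\lambda_j=\xi_j-\xi\succeq0$ satisfy \eqref{Rep}.
\end{proof}

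\section{Proof of sufficiency}\label{S4}
The transform of $F$ generated by $\varphi$ equals the transform of $\pi_EF$ generated by $\varphi_E$, and $\|\pi_EF\|_{L_1}\le\|F\|_{L_1}$. We may therefore assume in this section that $W$ is regular and that $\varphi$ is canceling and balanced. Let $N$ be the sum of the Euclidean norm and the seminorms that Lemma~\ref{Norm} provides for the extremal sets. With $\delta=\delta_N$, we have
\begin{equation}\label{Defect}
\sum_j|x_j|-|x|\le\delta(X)\ \text{ on }L,\qquad |D_H|\le\delta\ \text{ on }L_H\text{ for extremal }H.
\end{equation}

\begin{Th}\label{Super}
There are positive constants $\eta,C_1,C_2$ such that the function $G(x,t)=C_1|x|t^\eta-C_2N(x)$ satisfies
\[
G(x,t)-\sum_jG(x_j,t_j)\ge\Big|\sum_j\varphi_j(X)t_j\Big|
\]
for all $X\in L$ and all $t,t_j\in[0,1]$ with $\sum t_j=ht$.
\end{Th}
This implies \eqref{Bil}. Indeed, let $[\nu]\le1$ and let $F$ be constant from time $n$ on. Summation over the words of length less than $n$ gives
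\[
|\Lambda(F,\nu)|\le G(F_0,\nu(\T))-\sum_{|\omega|=n}G(\mu(\omega),t(\omega))\le C_1|F_0|+C_2\E N(F_n)\lesssim\|F\|_{L_1}.
\]

We begin the proof with a stability estimate in the spirit of Janson's argument in \cite{Jan}.

\begin{Le}\label{Stab}
Let $H$ be extremal and let $a\in A_H$, $|a|=1$. For $X\in L$ put $r=\sum_{j\notin H}|x_j|$ and $\rho=\dist(X,u_H\otimes A_H)$. If $\sum|x_j|=1$ and $X$ is close enough to $u_H\otimes a$, then $\rho^2\lesssim r^2+\delta(X)$.
\end{Le}
\begin{proof}
For a unit vector $e$, let $\pi_e$ be the projection onto $e^\perp$. The seminorm
\[
S_e(X)=\sum_{j\notin H}|x_j|+\sum_{i,j\in H}|\pi_e(x_i-x_j)|
\]
on $L$ vanishes on $u_H\otimes A_H$. If $S_a(X)=0$, then $X=u_H\otimes x+v\otimes a$ with $v\in V$ supported in $H$. Since (S2) fails, $v=0$ and $X\in u_H\otimes A_H$. Thus $S_a$ is a norm on $L/(u_H\otimes A_H)$. By continuity, $\rho\lesssim S_e(X)$ uniformly for $e$ near $a$. Take $e=x/|x|$ and note that
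\[
\sum_j|\pi_ex_j|^2=\sum_j\big(|x_j|^2-\sca{x_j}{e}^2\big)\le2\sum_j\big(|x_j|-\sca{x_j}{e}\big)\le2\delta(X).\qedhere
\]
\end{proof}

\begin{St}\label{Key}
Let $\Gamma_\eta(X,q)=\eta^{-1}\sum_j|x_j|\big(1-(hq_j)^\eta\big)$. There are $\eta\in(0,\frac12]$ and $M,C>0$ such that, for all $X\in L$ and all probability vectors $q$,
\begin{equation}\label{KeyEq}
\Big|\sum_j\varphi_j(X)q_j\Big|\le C\big(\Gamma_\eta(X,q)+M\delta(X)\big).
\end{equation}
\end{St}
\begin{proof}
By homogeneity, assume that the numbers $p_j=|x_j|$ sum to one. The pairs $(X,q)$ then form a compact set. Since $(1-z^\eta)/\eta=\int_z^1s^{\eta-1}ds$, the quantity $\Gamma_\eta$ increases to $-\sum p_j\log(hq_j)\in(-\infty,\infty]$ as $\eta\downarrow0$. So \eqref{KeyEq} is preserved when we decrease $\eta$ and increase $M$ and $C$. It therefore suffices to prove it near each pair $(X^0,q^0)$, with constants depending on that pair. This is immediate if $\Gamma_\eta+M\delta>0$ at $(X^0,q^0)$ for some $\eta$ and $M$.

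If $\delta(X^0)>0$, we take $M$ large. Otherwise, \eqref{Defect} gives $X^0=p^0\otimes a$ with $|a|=1$. By Gibbs' inequality and the failure of (S1),
\[
-\sum p_j^0\log(hq_j^0)\ge\Ent p^0-\log h\ge0 .
\]
If either inequality is strict, we take $\eta$ small. In the remaining case, $p^0=q^0=u$, where $u=u_H$, $H$ is extremal, and $a\in A_H$.

For this case we take $\eta=\frac12$ and use the notation of Lemma~\ref{Stab}. Let $\tau=|\sqrt q-\sqrt u|$, where roots are taken entrywise. We have $h|p|^2=h|p-u|^2+1-2r$ and $\sqrt u=\sqrt h\,u$. Therefore
\[
\Gamma_{1/2}=|\sqrt h\,p-\sqrt q|^2+1-h|p|^2\ge\tfrac12\tau^2+2r-2h|p-u|^2 .
\]
If $u\otimes a'$ is the point of $u\otimes A_H$ nearest to $X$, then $\big|p-|a'|u\big|\le\rho$. Summing the coordinates gives $\big|1-|a'|\big|\lesssim\rho$, whence $|p-u|\lesssim\rho$. Since $r$ is small near $X^0$, Lemma~\ref{Stab} shows that for large $M$
\begin{equation}\label{Excess}
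\Gamma_{1/2}+M\delta\ge\tfrac12\tau^2+r+\rho^2+\delta
\end{equation}
in a neighborhood of $(X^0,q^0)$. On the other hand,
\[
\sum_j\varphi_j(X)q_j=\frac{D_H(X)}h+\sum_{j\in H}\varphi_j(X)\Big(q_j-\frac1h\Big)+\sum_{j\notin H}\varphi_j(X)q_j .
\]
The quantity $r$ is a norm on $L/L_H$, so $\dist(X,L_H)\lesssim r$. By \eqref{Defect}, the first term is $O(\delta+r)$. For $j\in H$, cancellation gives $|\varphi_j(X)|\lesssim\rho$, and $|q_j-1/h|\le2\tau$. Hence the second term is $O(\rho\tau)$. The third term is $O(\tau^2)$ because $\sum_{j\notin H}q_j\le\tau^2$. All three are controlled by \eqref{Excess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Super}]
The case $t=0$ is trivial. For $t>0$, apply \eqref{KeyEq} with $q_j=t_j/(ht)$, and use $t\le t^\eta\le1$ and \eqref{Defect}:
\[
\Big|\sum_j\varphi_j(X)t_j\Big|\le Cht^\eta(\Gamma_\eta+M\delta)\le\frac{Ch}{\eta}\Big(|x|t^\eta-\sum_j|x_j|t_j^\eta\Big)+Ch\Big(\frac1\eta+M\Big)\delta(X).\qedhere
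\]
\end{proof}

\section{The Bellman function and necessity}\label{S5}
Assume \eqref{Bil}. For $x\in\R^\ell$ and $t\in[0,1]$, define
\[
\B(x,t)=\sup\big\{\Lambda(F,\nu)-C\|F\|_{L_1}\ \big|\ F\in\W,\ F_0=x,\ \nu(\T)=t,\ [\nu]\le1\big\}.
\]
Testing with a constant martingale and $\nu=t\mathbb P$ gives $\B(x,t)\ge-C|x|$, and \eqref{Bil} gives $\B\le0$. The function $\B$ is positively homogeneous in $x$. It is also $C$-Lipschitz in $x$, since adding a constant to $F$ does not change $\Lambda$. Finally,
\begin{equation}\label{MI}
\B(x,t)\ge\sum_j\big(\varphi_j(X)t_j+\B(x_j,t_j)\big),\qquad X\in L,\quad t,t_j\in[0,1],\quad\sum t_j=ht .
\end{equation}
To see this, take almost optimal pairs for the points $(x_j,t_j)$, with associated functions $\mu^j(\cdot)$ and $t^j(\cdot)$. Glue them by the rules $\mu(j\omega)=\mu^j(\omega)$ and $t(j\omega)=t^j(\omega)$. The norms add up, and so do the forms $\Lambda$, apart from the term $\sum\varphi_j(X)t_j$ that comes from the root.

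\begin{Le}\label{Const}
If a unit vector $a$ is singular, then $\B(a,\cdot)$ is constant on $(0,h/m]$.
\end{Le}
\begin{proof}
The function $\tilde\B(x,t)=\B(x,t)+\B(-x,t)$ satisfies \eqref{MI} without the terms containing $\varphi$. Put $b(t)=\tilde\B(a,t)\in[-2C,0]$ and $\beta=\inf_{(1/h,1]}b$. We first show that
\begin{equation}\label{Up}
b(t)\ge\beta,\qquad 0<t\le1/h.
\end{equation}

In case (S1), take $X=p\otimes a$ and $t_j=hp_jt\le1$. This gives $b(t)\ge\sum p_jb(hp_jt)$. Consider the random walk that makes the step $\log(hp_j)$ with probability $p_j$. Its step has mean $\log h-\Ent p\ge0$ and is not identically zero, so the walk is almost surely unbounded above. Iterate the inequality until the argument of $b$ enters $(1/h,1]$. Bounded convergence yields \eqref{Up}.

In case (S2), let $\eps>0$ be so small that $\kappa=\eps h\max|v_j|<1-1/h$. For $g\in(\kappa,1/(ht)]$, put $g_j=g+\eps hv_j$. Take $X=u_H\otimes(ga+\eps y)+\eps v\otimes a\in L$, with $t_j=tg_j\in(0,1]$ for $j\in H$ and $t_j=0$ otherwise. We get
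\[
\tilde\B(ga+\eps y,tg)\ge\frac1h\sum_{j\in H}\tilde\B(g_ja+\eps y,tg_j).
\]
Start the mean zero walk $g\mapsto g_j$ at $1$, and let $g_*$ be its position when it leaves $(\kappa,1/(ht)]$. Then $\E g_*=1$, and either $0<g_*\le\kappa$ or $tg_*\in(1/h,1]$. Optional stopping and the Lipschitz bound give
\[
b(t)\ge\E\,g_*b(tg_*)-4C\eps|y|\ge\beta-2C\kappa-4C\eps|y| .
\]
Letting $\eps\to0$ proves \eqref{Up}.

Next, use the constant string in \eqref{MI}. Each of the functions $b_\pm=\B(\pm a,\cdot)$ satisfies
\begin{equation}\label{Unif}
b_\pm(t)\ge\frac1m\sum_jb_\pm(t_j),
\end{equation}
and so does their sum $b$. In particular, $b(t)\ge b(ht/m)$. Thus for every $t\in(1/h,1]$ there is $t'\in(1/m,1/h]$ with $b(t)\ge b(t')$. Given $s\in(0,h/m]$, split $ht'$ into $s$ and $m-1$ equal positive parts. By \eqref{Up},
\[
b(t)\ge\frac1mb(s)+\frac{m-1}m\beta .
\]
Taking the infimum over $t$ gives $b(s)\le\beta$. Hence $b=\beta$ on $(0,h/m]$.

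It follows that \eqref{Unif} is an equality when all the arguments lie in $(0,h/m]$. So $b_+(t)=b_+(ht/m)$ on this interval. Let $\beta_+$ be the infimum of $b_+$ over $(0,h/m]$; it is also the infimum over $(0,1/m]$. Let $0<t\le1/m$ and $0<s\le h/m$. Replacing $s$ by $(h/m)^ks<ht$ and splitting as above, we get $b_+(t)\ge\frac1mb_+(s)+\frac{m-1}m\beta_+$. The infimum over $t$ gives $b_+(s)=\beta_+$.
\end{proof}

The next proof adds a large vector in a direction of linearity. A similar device appears in \cite{KK}.

\begin{St}\label{Reduce}
Let $a$ be singular and let $\pi$ be the projection onto $a^\perp$. Then $\varphi=\varphi'\circ\pi$ for a linear map $\varphi'$ on $\pi W$, and \eqref{Trace} holds for the pair $(\pi W,\varphi')$.
\end{St}
\begin{proof}
Let $|a|=1$ and let $c$ be the constant from Lemma~\ref{Const}. By homogeneity and the Lipschitz bound,
\begin{equation}\label{Lin}
|\B(z,t)-c\sca za|\le C|\pi z|\qquad\text{if }\sca za\ge0,\ 0<t\le h/m .
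\end{equation}
Let $F\in\W$ be constant from time $n$ on, and suppose that $t(\omega)\in(0,h/m]$ for all $\omega$. Iterating \eqref{MI} along the martingale $F+Ra$, we obtain
\[
\B(F_0+Ra,\nu(\T))\ge\Lambda(F,\nu)+\sum_{|\omega|=n}\B\big(\mu(\omega)+m^{-n}Ra,t(\omega)\big).
\]
For large $R$, \eqref{Lin} applies to every term. The linear parts cancel, leaving $\Lambda(F,\nu)\le2C\|\pi F\|_{L_1}$. For general $\nu$, apply this to $\pm F$ and a multiple of $\nu+\eps\mathbb P$, and let $\eps\to0$. The result is
\[
|\Lambda(F,\nu)|\le2Cm^\alpha[\nu]\,\|\pi F\|_{L_1}.
\]
Testing on one-step martingales shows that $\varphi(w)=0$ whenever $\pi w=0$, so $\varphi'$ exists. Every simple martingale with differences in $\pi W$ and values in $a^\perp$ equals $\pi F$ for some $F\in\W$, as one sees by lifting its differences. The second assertion follows.
\end{proof}

\paragraph{End of proof of Theorem~\ref{Main}.}
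Apply Proposition~\ref{Reduce} along the chain $E_k$ from the proof of Lemma~\ref{Kernel}. We find that $\varphi$ vanishes on $W\cap(V\otimes E)$ and that \eqref{Trace} holds for $(W_E,\varphi_E)$. It remains to show that any operator satisfying \eqref{Trace} is canceling and balanced. Let $H$ be extremal and let $\nu_H$ be the uniform product measure on $H^{\mathbb N}$. Then $t(\omega)=1$ if all letters of $\omega$ lie in $H$, and $t(\omega)=0$ otherwise.

For cancellation we follow \cite{St}. Given $a\in A_H$, put $\mu(\omega)=\nu_H(\omega)a$ for $|\omega|\le n$ and stop the martingale at time $n$. Then $\|F\|_{L_1}=|a|$, while
\[
\I_\alpha[F](\gamma)=m\sum_{k=1}^n\varphi_{\gamma_k}(u_H\otimes a),\qquad\gamma\in H^{\mathbb N}.
\]
The summands are independent and identically distributed with respect to $\nu_H$. By the law of large numbers and the central limit theorem, these sums stay bounded in $L_1(\nu_H)$ only if the summands vanish.

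For the balance condition, put
\[
U(x)=\inf\{C\|F\|_{L_1}-\Lambda(F,\nu_H)\mid F\in\W,\ F_0=x\}.
\]
This function is sublinear, and $0\le U(x)\le C|x|$. Let $X\in L_H$. Glue almost optimal martingales on the kids $j\in H$ and zero martingales on the other kids. Since $\nu_H$ is self-similar, we get $U(x)\le\sum_{j\in H}U(x_j)-D_H(X)$. This is condition (c) of Lemma~\ref{Norm}.\qed

\section{Examples}\label{S6}
In all the examples, $\alpha=\alpha_W$. We use the terminology of Remark~\ref{Compare}.

\paragraph{A space that is not geometric.}
Let $m=6$, $\ell=1$, and let $L$ be spanned by
\[
\tfrac12(1,1,0,0,0,0),\qquad\tfrac15(0,0,3,1,1,0),\qquad\tfrac17(0,0,0,2,2,3).
\]
This space contains the constants, and the admissible vectors are the convex combinations of the three generators. The last two have $\Ent p\ge-\log\sum p_j^2>\log2$. By concavity, the first one is the only minimizer of the entropy, so $h=2$. The space is not geometric because $3/5>1/2$. The only extremal set is $H=\{1,2\}$, and $L_H=\R u_H$. Hence $W$ is regular, and \eqref{Trace} holds if and only if $\varphi_1(u_H)=\varphi_2(u_H)=0$.

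\paragraph{A geometric space without non-locality.}
Let $m=7$, $\R^\ell=\mathbb C$, $H=\{1,2,3\}$, and $\zeta=(1,e^{2\pi i/3},e^{4\pi i/3},0,0,0,0)$. Let $L$ be the complex span of $u_H$, $u_{H^c}$, and $\zeta$. For $X\in L$, the points $x_1,x_2,x_3$ form an equilateral triangle, so they are collinear only if they coincide. Hence the admissible vectors are the convex combinations of $u_H$ and $u_{H^c}$. It follows that $h=3$, that $W$ is geometric and regular, and that $H$ is the only extremal set. Non-locality fails since $\zeta\in L_H$.

For any $w\in\mathbb C^7$ with zero sum, the operator
\[
\varphi(cu_H+c'u_{H^c}+z\zeta)=\operatorname{Re}(zw)
\]
is canceling. Testing \eqref{Rep} on $cu_H$ gives $\sum\lambda_j=0$, and for $\lambda_j\succeq0$ this forces $\lambda_j=0$. So \eqref{Trace} holds if and only if $w_1+w_2+w_3=0$. Thus non-locality is not necessary, but Theorem 5.1 of \cite{St} becomes false if that hypothesis is simply deleted.

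\paragraph{The role of (S2).}
Let $m=5$, $\ell=2$, $H=\{1,2\}$, and $v=(1,-1,0,0,0)$. Let $L$ be spanned by the constant strings, $u_H\otimes e_1$, and $Y=u_H\otimes e_2+v\otimes e_1$. No rank-one element of $L$ involves $Y$, so $W$ is geometric with $h=2$. The operator defined by $\varphi(u_H\otimes e_1)=(0,0,1,-1,0)$ and $\varphi(Y)=0$ is canceling and balanced. Nevertheless, \eqref{Trace} fails because $e_1$ is singular.

\paragraph{Translation invariant spaces.}
Identify $[1..m]$ with an abelian group, and let $W$ and $\varphi$ be translation invariant. Suppose that (S1) never holds and that all extremal sets are cosets of subgroups. Then \eqref{Trace} is equivalent to cancellation alone. Indeed, averaging $X\in L_H$ over the subgroup gives $u_H\otimes x\in L$ and preserves $D_H$. So $D_H=0$ on $L_H$ for canceling $\varphi$. By the same averaging, (S2) would imply $v\otimes a\in L$, and then (S1) would hold with $p=u_H+\eps v$.

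\section{The Euclidean inequality}\label{S7}
In this section $d\ge2$ and $[\nu]=\sup_{x,r}r^{1-d}\nu(B_r(x))$. The following theorem confirms Conjecture~1 of \cite{St}. We do not treat the related conjecture of \cite{RSS} on solenoidal charges.

\begin{Th}\label{Euclid}
Let $K\colon\R^d\setminus\{0\}\to\R^d$ be smooth and positively homogeneous of order $1-d$. If
\begin{equation}\label{Canc}
\int_{e^\perp\cap S^{d-1}}\sca{K(\zeta)}{e}\,d\zeta=0\qquad\text{for all }e\in S^{d-1},
\end{equation}
then $\|K*\nabla f\|_{L_1(\nu)}\lesssim[\nu]\|\nabla f\|_{L_1}$ for all measures $\nu$ and all $f\in C_0^\infty(\R^d)$. If \eqref{Canc} fails for some $e$, then the inequality fails for the surface measure on the unit disc of $e^\perp$.
\end{Th}

We reduce the inequality to sets with uniformly rectifiable boundary. Naor and Young \cite{NY} made a reduction of this kind, for a different inequality, by decomposing a set into pieces. We use a variational problem and induction on scales instead. The passage from quasiminimality to uniform rectifiability goes back to David and Semmes \cite{DS}; see also \cite{DET} for a localized version. Standard facts on the perimeter $P$ can be found in \cite{Mag}.

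Call a closed set $\Sigma\subset\R^d$ a \emph{Semmes surface} with constant $A$ if two conditions hold for all $y\in\Sigma$ and $s>0$. First, $A^{-1}s^{d-1}\le\Ha(\Sigma\cap B_s(y))\le As^{d-1}$. Second, $B_s(y)$ contains two balls of radius $s/A$ that lie in different components of $\R^d\setminus\Sigma$.

\begin{Th}[David \cite{D88}; see also \cite{DJ} and Part III of \cite{D91}]\label{David}
Let $\Sigma$ be a Semmes surface, $\sigma=\Ha|_\Sigma$, and let $k$ be odd, smooth off the origin, and homogeneous of order $1-d$. Then the operator
\[
T^*\psi(z)=\sup_{\eps>0}\Big|\int_{|z-y|>\eps}k(z-y)\psi(y)\,d\sigma(y)\Big|
\]
is bounded on $L_2(\sigma)$, with a bound depending only on $d$, $A$, and $k$.
\end{Th}

We need a known consequence (cf.\ \cite{D91}). If $\nu$ has a density in $C_0^\infty$ and $[\nu]\le1$, then
\begin{equation}\label{Two}
\int_\Sigma|k*\nu|^2\,d\sigma\lesssim\nu(\R^d).
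\end{equation}
Indeed, let $\psi\in L_2(\sigma)$ have compact support, and let $\mathcal M$ be the maximal operator on $\Sigma$. For $y\notin\Sigma$ and $z\in\Sigma$ with $|z-y|<2\dist(y,\Sigma)$, the size and smoothness of $k$ give $|k*(\psi\sigma)(y)|\le\Psi(z):=C(T^*\psi+\mathcal M\psi)(z)$. Vitali's covering lemma then gives $\nu(\{|k*(\psi\sigma)|>s\})\lesssim\sigma(\{\Psi>s\})$. Hence $\|k*(\psi\sigma)\|_{L_2(\nu)}\lesssim\|\psi\|_{L_2(\sigma)}$, and \eqref{Two} follows by duality.

\paragraph{Necessity.}
Suppose the integral in \eqref{Canc} equals $c\ne0$. Put $f_\eps(x)=\psi(x)\theta(\sca xe/\eps)$. Here $\psi\in C_0^\infty$ equals one on $B_3(0)$, and the smooth function $\theta$ equals zero on $(-\infty,1]$ and one on $[2,\infty)$. Then $\|\nabla f_\eps\|_{L_1}\lesssim1$. Uniformly for $x$ in the unit disc of $e^\perp$,
\[
K*\nabla f_\eps(x)=\int_1^2\theta'(s)\int_{z\in e^\perp,\,|z|\le1}\sca{K(z-\eps se)}{e}\,dz\,ds+O(1)=c\log\frac1\eps+O(1).
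\]
In the last step, the region $|z|\le\eps$ contributes $O(1)$, and $|K(z-\eps se)-K(z)|\lesssim\eps|z|^{-d}$ elsewhere.

\paragraph{Reduction to sets.}
Assume \eqref{Canc}. The Fourier transform of the even part $K^{\rm ev}$ of $K$ is $\frac1{2|\xi|}\int_{\xi^\perp\cap S^{d-1}}K$ (see \cite[Chapter 3]{Kol}). By \eqref{Canc}, it is orthogonal to $\xi$, so $K^{\rm ev}*\nabla f=0$. We may thus assume that $K$ is odd.

As in Section~\ref{S2}, it suffices to bound $|\int K*\nabla f\,d\nu|$ for real $f$ and compactly supported $\nu$ with $[\nu]\le1$. Mollification does not increase $[\nu]$, so we assume that $\nu$ has a density in $C_0^\infty$. Then
\[
\int K*\nabla f\,d\nu=\int fg,\qquad g=\Div(K*\nu)\in L_{4/3}\cap L_\infty,
\]
since $g$ is smooth and is $O(|x|^{-d})$ at infinity. By the coarea formula and the symmetry $K\mapsto-K$, it is enough to prove that
\[
J(\Omega):=P(\Omega)-M^{-1}\int_\Omega g\ge0
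\]
for all sets $\Omega$ of finite measure. The constant $M=M(K,d)$ is chosen below.

Suppose that $\inf J<0$. By the H\"older and isoperimetric inequalities, $|\int_\Omega g|\lesssim\|g\|_{L_{4/3}}P(\Omega)^{d/(4d-4)}$, and the exponent is at most $1/2$. So a minimizing sequence has bounded perimeters and volumes. Along a subsequence, the characteristic functions converge in $L_{1,\rm loc}$ and weakly in $L_4$. By lower semicontinuity of the perimeter, the limit is a minimizer $\Omega$ with $0<|\Omega|<\infty$. We will reach a contradiction by showing that $|\Omega|=\infty$.

\paragraph{Density estimates.}
Let $\Omega_1=\Omega$, $\Omega_2=\R^d\setminus\Omega$, and let $S\ne\varnothing$ be the support of $\nabla\chi_\Omega$. For $x\in S$, the functions $v_i(r)=|\Omega_i\cap B_r(x)|$ are positive. Compare $\Omega$ with $\Omega\setminus B_r(x)$ and $\Omega\cup B_r(x)$, and apply the isoperimetric inequality to $\Omega_i\cap B_r(x)$. For almost every $r$ and $i=1,2$, we get
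\begin{equation}\label{Comp}
c_dv_i^{(d-1)/d}-v_i'\le P(\Omega;B_r(x))\le v_i'+M^{-1}\Big|\int_{\Omega_i\cap B_r(x)}g\Big|.
\end{equation}
Call $R$ \emph{good} if
\begin{equation}\label{Good}
M^{-1}\Big|\int_{\Omega_i\cap B_r(x)}g\Big|\le\frac{c_d}2v_i(r)^{(d-1)/d}\qquad\text{for all }x\in S,\ r\le R,\ i=1,2.
\end{equation}
Small $R$ are good because $g$ is bounded. If $R$ is good, \eqref{Comp} gives $v_i'\ge\frac14c_dv_i^{(d-1)/d}$ almost everywhere on $(0,R)$. Consequently,
\begin{equation}\label{Dens}
v_i(r)\gtrsim r^d,\qquad\Ha(S\cap B_r(x))\asymp r^{d-1},\qquad x\in S,\ r\le R,
\end{equation}
with constants depending on $d$ only. To obtain the second relation, note that the first one makes $S$ the essential boundary of $\Omega$. Hence $P(\Omega;\cdot)=\Ha|_S$ by Federer's theorem. The upper bound then follows from \eqref{Comp}, and the lower bound from the relative isoperimetric inequality.

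\paragraph{Induction on scales.}
Let $R$ be good; we show that $2R$ is good. Fix $x\in S$ and $r\in(R,2R]$. Let $B=B_r(x)$ and let $\Pi$ be a hyperplane through $x$. We claim that
\[
\Sigma=(S\cap B)\cup\partial B\cup\Pi
\]
is a Semmes surface whose constant depends on $d$ only.

The upper bound for the measure follows from \eqref{Dens}, since boundedly many balls of radius $R$ centered on $S$ cover $S\cap B$. For the other conditions, let $y\in\Sigma$ and $s>0$. We choose two sets according to the following cases.
\begin{itemize}
\item If $B_{s/4}(y)$ meets $\Pi$, take the two half-spaces bounded by $\Pi$.
\item If it misses $\Pi$ and meets $\partial B$, then $s\le4r$. Take $B$ and its exterior.
\item Otherwise $y\in S$, $B_{s/4}(y)\subset B$, and $s/8\le R$. Take $\Omega_1\cap B$ and $\Omega_2\cap B$, and use \eqref{Dens}.
\end{itemize}
In each case $\Ha(\Sigma\cap B_s(y))\gtrsim s^{d-1}$, and both sets occupy a fixed proportion of $B_{s/2}(y)$. Up to null sets, they are disjoint unions of components of $\R^d\setminus\Sigma$. The two-sided measure bounds imply that the $\eps s$-neighborhood of $\Sigma$ occupies only a proportion $O(\eps)$ of $B_{s/2}(y)$. Taking $\eps$ small, we find the two required balls. The claim follows.

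Write $\nu=\nu_1+\nu_2$ by means of a smooth cutoff, with $\nu_1$ supported in $B_{3r}(x)$ and $\nu_2$ vanishing on $B_{2r}(x)$. On $B$ we have
\[
|\Div(K*\nu_2)|\lesssim\int_{|y-x|\ge2r}|y-x|^{-d}\,d\nu(y)\lesssim r^{-1}.
\]
The reduced boundary of $\Omega_i\cap B$ lies in $\Sigma\cap\bar B$. The Gauss--Green formula, the Cauchy--Schwarz inequality, \eqref{Two}, and \eqref{Dens} now give
\[
\Big|\int_{\Omega_i\cap B}g\Big|\lesssim\int_{\Sigma\cap\bar B}|K*\nu_1|\,d\sigma+r^{d-1}\lesssim r^{d-1}\lesssim v_i(R)^{(d-1)/d}\le v_i(r)^{(d-1)/d}.
\]
The resulting constant $C'$ depends on $K$ and $d$, but not on $M$, $\nu$, or $R$. Choose $M=2C'/c_d$. Then \eqref{Good} holds for $r\le2R$, so $2R$ is good.

Thus every $R$ is good, and \eqref{Dens} gives $|\Omega|=\infty$. This contradiction proves Theorem~\ref{Euclid}.\qed

\end{document}
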